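# Jamison's theorem with multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_q(n,k)$ be the least number of affine hyperplanes that cover every nonzero point of $\mathbb F_q^n$ at least $k$ times and the origin fewer than $k$ times. For every prime power $q$, every $k\ge2$ and every $n\ge 3qk$, we determine $f_q(n,k)$ up to an additive error of $q-2$. The lower bound is exact for $q=2$ and $q=3$, and a hypothesis on $n$ that is linear in $k$ is necessary for every $q$. Over $\mathbb F_2$ we obtain $f_2(n,k)=n+2k-3$ for $n\ge 2k+2\log_2k-3$; this was known for $n>2^k$. Over $\mathbb F_3$ we obtain $f_3(n,k)=2n+3k-5$ for $k\ge3$ and $n\ge5k-13$. The formula for $f_q(n,k)$ proposed by Bishnoi, Boyadzhiyska, Das and Mészáros fails over every finite field of characteristic three.

## 1. Introduction

A *$k$-cover* of $\mathbb F_q^n$ is a multiset of affine hyperplanes that covers every nonzero point at least $k$ times and the origin at most $k-1$ times. Let $f_q(n,k)$ be the least size of a $k$-cover. Jamison [7] and Brouwer and Schrijver [3] proved that $f_q(n,1)=(q-1)n$.

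For $k\ge2$ put
$$N=N_q(n,k)=(q-1)n+q(k-2).$$
The hyperplanes $x_i=c$ and $x_1+\dots+x_n=c$, with $c\neq0$, form a $2$-cover. Adding a full parallel class to a cover shows that
$$f_q(n,k+1)\le f_q(n,k)+q. \tag{1}$$
Hence $f_q(n,k)\le N+q-1$.

### Previous results

This upper bound is due to Bishnoi, Boyadzhiyska, Das and Mészáros [2].

* **The binary field.** The main theorem of [2] gives $f_2(n,k)=n+2k-3$ for $n>2^k$. The formula fails for $n=k\ge4$, and the authors ask for the exponential threshold to be reduced.
* **Larger fields.** They expected that $f_q(n,k)=N+q-1$ for all large $n$ [2, Question 5.1]. Their lower bound in this range is $(q-1)n+k-1$. Bruen [4] proved the bound $(q-1)(n+k-1)$ for covers that miss the origin; see also [1].
* **Polynomials.** The usual approach bounds the degree of an arbitrary polynomial with the required zeros. For the real cube, where the covering problem was raised by Clifton and Huang [5], the minimum degree was found by Sauermann and Wigderson [11]. Huang, Wang and Wang [6] extended this to larger real grids. Menezes [9] treated the cube in every characteristic. His theorem gives the minimum degree $n+2k-2-\lfloor\log_2k\rfloor$ over $\mathbb F_2$ when $n\ge k-1$. So degree bounds alone miss $f_2(n,k)$ by an amount that is unbounded in $k$.

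### New results

**Theorem 1.** *Let $q$ be a prime power, $k\ge2$ and $n\ge3qk$. Then*
$$(q-1)n+q(k-2)+1\ \le\ f_q(n,k)\ \le\ (q-1)n+q(k-2)+q-1.$$
*If $q$ is prime, this holds for every positive $n>q(k-2)+(q-1)(k-q-1)$.*

For $q=2$ the two bounds agree, and a further argument lowers the threshold.

**Theorem 2.** *If $k\ge2$ and $n\ge2k+2\log_2k-3$, then $f_2(n,k)=n+2k-3$.*

For $q=3$ it is the lower bound of Theorem 1 that is correct.

**Theorem 3.** *Let $q$ be a power of $3$. For every $n\ge1$,*
$$f_q(n,3)=(q-1)(n+2),$$
*and this value is attained by a cover that misses the origin. Consequently $f_q(n,k)\le N+q-2$ for all $k\ge3$ and $n\ge1$. Moreover,*
$$f_3(n,k)=2n+3k-5\qquad\text{for }k\ge3,\ n\ge5k-13.$$

This answers Question 5.1 of [2] in the negative. It also shows a real difference between the fields. The binary theorem in [2] rests on the Hamming bound, by which a $3$-cover of $\mathbb F_2^n$ missing the origin needs at least $\log_2n$ more hyperplanes than Jamison's bound. In characteristic three, $2(q-1)$ extra hyperplanes suffice in every dimension.

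The linear dependence on $k$ in these thresholds cannot be improved.

**Proposition 4.** *For every $q$, if $4\le n\le k/(q-1)$, then $f_q(n,k)\le N$.*

Finally, we give a slightly weaker bound that holds in every dimension and codimension. Define $f_q(n,k,d)$ in the same way as $f_q(n,k)$, using affine subspaces of codimension $d$.

**Theorem 5.** *Let $n\ge d\ge1$. Let $w(e)$ be the least number of terms from $\{1,q,\dots,q^{n-d}\}$, with repetition, that sum to $e$. Suppose that $m$ affine subspaces of codimension $d$ cover every nonzero point of $\mathbb F_q^n$ at least $k$ times and the origin exactly $s<k$ times. Then*
$$m\ge(q-1)(n-d)+q^dk-1-w(k-s-1).$$
*In particular, for $2\le k\le q^{n-d+1}$,*
$$1\le (q-1)(n-d)+q^dk-1-f_q(n,k,d)\le(q-1)\lceil\log_qk\rceil .$$

For $q=2$, estimates of this strength already appear in [2] and, for $d=1$, in [9].

### Method

We expand the product of the equations of a cover at the origin, in the local coordinates $y_i=x_i-x_i^q$. If the cover is too small, then $q$ consecutive homogeneous components of this expansion vanish. This step holds for arbitrary polynomials. It combines Chevalley–Warning summation with the kind of reduction used in [1, 4, 11]. For $q=2$ the change of coordinates is given by the Catalan series modulo $2$, which also underlies [9, 11].

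We then use the fact that the polynomial is a product of linear factors. Modulo $q$-th powers its logarithmic derivatives have degree less than $q$, so they cannot bridge a gap of length $q$. Playing a gap against a logarithmic derivative is in the spirit of Rédei's work on lacunary polynomials [10].

## 2. Small covers produce gaps

Let
$$\psi(u)=u+u^q+u^{q^2}+\cdots\in\mathbb F_q[[u]].$$
Then $\psi(u)-\psi(u)^q=u$. Write $\psi(y)=(\psi(y_1),\dots,\psi(y_n))$. Since $\psi$ is $\mathbb F_q$-linear, every linear form $a$ over $\mathbb F_q$ satisfies
$$a(\psi(y))=\psi(a(y)). \tag{2}$$
For a power series $E$, let $E_e$ denote its homogeneous component of degree $e$.

**Lemma 6.** *Let $G\in\mathbb F_q[x_1,\dots,x_n]$ vanish to order at least $k$ at every nonzero point of $\mathbb F_q^n$. If $\deg G<(q-1)n+q(k-1)$, then the component of degree $k-1$ of $G(\psi(y))$ is zero.*

*Proof.* Consider the polynomials $x^\alpha\prod_i(x_i-x_i^q)^{\beta_i}$ with $0\le\alpha_i\le q-1$ and $\beta_i\ge0$. Their top-degree terms are $\pm x^{\alpha+q\beta}$, and each monomial occurs in this way exactly once. Hence we can write
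$$G=\sum_\alpha x^\alpha\, G_\alpha(x_1-x_1^q,\dots,x_n-x_n^q),\qquad |\alpha|+q\deg G_\alpha\le\deg G.$$
For $\alpha^*=(q-1,\dots,q-1)$ this gives $\deg G_{\alpha^*}<k-1$.

Each $x_i-x_i^q$ is invariant under translation by $\mathbb F_q^n$. Also $\sum_{c\in\mathbb F_q}(X+c)^e$ equals $0$ for $0\le e<q-1$ and equals $-1$ for $e=q-1$. Therefore
$$\sum_{v\in\mathbb F_q^n}G(x+v)=(-1)^nG_{\alpha^*}(x_1-x_1^q,\dots,x_n-x_n^q).$$
Substitute $x=\psi(y)$. The right side becomes $(-1)^nG_{\alpha^*}(y)$, which has no term of degree $k-1$. On the left, the summands with $v\ne0$ have no terms of degree less than $k$. The remaining summand is $G(\psi(y))$. ∎

In Sections 2–4 we fix a $k$-cover of size $m$, with $k\ge2$. Suppose that $s$ of its hyperplanes contain the origin, and put $t=k-s\ge1$. Write the hyperplanes as
$$a_j(x)=1\quad(1\le j\le m-s),\qquad b_l(x)=0\quad(1\le l\le s),$$
where the $a_j$ and $b_l$ are nonzero linear forms. Every nonzero point lies on at least $t$ of the hyperplanes $a_j=1$. In particular, **the $a_j$ span the space of linear forms.**

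Regard $a_j$ and $b_l$ as forms in $y$, and define
$$E=\prod_{j}\bigl(1-\psi(a_j)\bigr)\prod_{l}\frac{\psi(b_l)}{b_l}\ \in\ \mathbb F_q[[y_1,\dots,y_n]].$$
Its constant term is $1$.

**Lemma 7.** *Suppose that $m\le N$. Then $t\ge q+1$. If also $n\ge k-1$, then*
$$E_{t-q}=E_{t-q+1}=\dots=E_{t-1}=0. \tag{3}$$

*Proof.* Let $P=\prod_j(1-a_j)\prod_lb_l$. Fix $i\in\{1,\dots,n\}$ and an integer $e$ with $0\le e<\min(q,t)$. The polynomial $G=x_i^eP$ has degree at most $N+q-1$, so Lemma 6 applies to it. By (2),
$$G(\psi(y))=\Bigl(y_i^e\prod_lb_l\Bigr)\cdot\Bigl(\frac{\psi(y_i)}{y_i}\Bigr)^eE.$$
The first factor is nonzero and homogeneous of degree $e+s$. Hence the component of degree $t-1-e$ of $(\psi(y_i)/y_i)^eE$ is zero.

This series has constant term $1$, so $e=t-1$ cannot be an allowed choice. Thus $t>q$, and all of $e=0,\dots,q-1$ are allowed.

The choice $e=0$ gives $E_{t-1}=0$. For $e\ge1$ we use $\psi(y_i)/y_i\equiv1\pmod{y_i}$ to see that $y_i$ divides $E_{t-1-e}$. This holds for every $i$, while $t-1-e\le k-2<n$. So $E_{t-1-e}=0$. ∎

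## 3. Proof of Theorem 1

Suppose that $m\le N$. By Lemma 7 we have $k\ge t\ge q+1$. Either hypothesis of Theorem 1 then gives $n\ge k-1$, so (3) holds. Put
$$\delta=t-q-1\ge0.$$

Let $p$ be the characteristic. We work in the graded ring
$$R=\mathbb F_q[y_1,\dots,y_n]/(y_1^q,\dots,y_n^q).$$
The monomials with all exponents below $q$ form a basis of $R$, and degrees refer to this basis. We use three facts:

* every element with nonzero constant term is a unit;
* the partial derivatives $\partial_i$ are well defined on $R$;
* every linear form $u$ satisfies $u^q=0$.

By the last fact, the image of $E$ in $R$ is
$$\bar E=\prod_j(1-a_j)\prod_l(1+b_l^{q-1}).$$

**Lemma 8.** *We can write $\bar E=LU$, where $L$ and $U$ have constant term $1$, $\deg L\le\delta$, and $\partial_iU=0$ for all $i$.*

*Proof.* Each factor of $\bar E$ has the form $g(u)$, where $u$ is a linear form and $g$ is a polynomial with $g(0)=1$. Since $u^q=0$, the logarithmic derivative $(\partial_iu)\,g'(u)/g(u)$ is a polynomial in $u$ of degree at most $q-1$. Summing over the factors gives
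$$\partial_i\bar E=\bar EH_i,\qquad \deg H_i\le q-1. \tag{4}$$

Let $L$ be the part of $\bar E$ of degree at most $\delta$. By (3), every term of $\bar E-L$ has degree at least $t$. Now compare the parts of degree at most $t-2$ in (4). On the left this part is $\partial_iL$. On the right it is the whole of $LH_i$, because $\deg(LH_i)\le\delta+q-1=t-2$. Thus
$$\partial_iL=LH_i.$$
Together with (4), this shows that $U=\bar E/L$ satisfies $\partial_iU=0$. ∎

### Prime fields

Let $q=p$. Since the $a_j$ span, we may choose the coordinates and numbering at the outset so that $a_i=y_i$ for $i\le n$.

All exponents in $R$ are less than $p$, so only constants are killed by every $\partial_i$. Hence $U=1$ and $\bar E=L$. Dividing by the first $n$ factors gives
$$L\prod_{i=1}^n(1-y_i)^{-1}=\prod_{j>n}(1-a_j)\prod_l(1+b_l^{q-1}). \tag{5}$$
The right side has degree at most $m-s-n+(q-1)s$.

We claim that the left side has degree at least $(q-1)(n-\delta)$. Choose a monomial $y^\alpha$ of $L$ whose support $S$ is maximal under inclusion. Then $|S|\le\delta$. Put $M=\prod_{i\notin S}y_i^{q-1}$, and regard elements of $R$ as polynomials in the variables outside $S$, with coefficients in the subring generated by the variables in $S$.

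By maximality, $y^\alpha$ is the only monomial of $L$ whose exponents on $S$ are given by $\alpha$. Therefore the coefficient of $M$ in
$$L\prod_{i\notin S}(1-y_i)^{-1}=L\prod_{i\notin S}(1+y_i+\dots+y_i^{q-1})$$
contains $y^\alpha$, and so is nonzero. It stays nonzero after multiplication by the unit $\prod_{i\in S}(1-y_i)^{-1}$. Since $\deg M\ge(q-1)(n-\delta)$, the claim follows.

Comparing degrees in (5) gives $(q-1)(n-\delta)\le m-n+(q-2)s$. Using $m\le N$ and $\delta+s=k-q-1$, we obtain
$$n\le q(k-2)+(q-1)\delta+(q-2)s\le q(k-2)+(q-1)(k-q-1).$$
The last expression is less than $3qk$, so this contradicts either hypothesis on $n$.

### Other fields

Now let $q\ge4$. The factor $U$ need not be constant, so we remove it with a differential operator.

As a function on $\mathbb F_q^n$, the polynomial $P_0=\prod_j(1-a_j)$ is the indicator of the origin. Hence $\sum_xP_0(x)=1$. It follows that $P_0$ contains a monomial $x^\alpha$ in which every $\alpha_i$ is a positive multiple of $q-1$, since all other monomials sum to zero. Put
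$$c=m-s-(q-1)n,\qquad S=\{i:\alpha_i>q-1\},\qquad n'=n-|S|.$$
From $|\alpha|\le m-s$ and $m\le N$ we get
$$(q-1)|S|\le c<qk-s.$$

Expand $P_0$, and group the contributions to $x^\alpha$ by the set $J$ of factors that supply a variable outside $S$. Some group has nonzero sum. For that $J$ we have $|J|=(q-1)n'$, and
$$F=\prod_{j\in J}(1-a_j)\in R$$
contains the monomial $\prod_{i\notin S}y_i^{q-1}$.

Let $D=\prod_{i\notin S}\partial_i^{\,p-1}$. This operator sends distinct monomials to multiples of distinct monomials. It does not kill $\prod_{i\notin S}y_i^{q-1}$, because $(q-1)(q-2)\cdots(q-p+1)\not\equiv0\pmod p$. Hence $DF\ne0$.

Write $\bar E=FB$, where $B$ is the product of the remaining factors. Then
$$\deg B\le(m-s-|J|)+(q-1)s\le2c+(q-1)s.$$
By Lemma 8,
$$F=(LB^{p-1})\,(UB^{-p}),$$
and every $\partial_i$ kills $UB^{-p}$. So $DF\ne0$ forces $D(LB^{p-1})\neq0$. As $D$ lowers degrees by $(p-1)n'$, we get
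$$(p-1)n'\le\delta+(p-1)\deg B.$$
Therefore, using $\delta<k-s$ and $c<qk-s$,
$$n=n'+|S|\le\delta+2c+(q-1)s+\frac c{q-1}<k+2qk+(q-4)s+\frac{qk}{q-1}<3qk.$$
This contradiction completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $q=2$ and $n\ge2k+2\log_2k-3$, and suppose that $m\le N=n+2k-4$. This time we differentiate $E$ itself, without passing to $R$.

By Lemma 7, $t\ge3$ and $E_{t-2}=E_{t-1}=0$. Let $e$ be the least positive even integer with $E_e=0$. Then $e\le k-1$ and $E_{e-2}\ne0$. Put $\rho=\lfloor\log_2e\rfloor\ge1$.

List all the forms $a_j$ and $b_l$ as $u_1,\dots,u_m$, and write $u_j=\sum_iu_{ji}y_i$. In characteristic two we have $\psi'=1$ and
$$\frac1{1+\psi(u)}=\frac{\psi(u)}u=\sum_{r\ge0}u^{2^r-1}.$$
So the two kinds of factor in $E$ are $(1+\psi(u_j))^{\pm1}$, and the sign does not affect the logarithmic derivative. Thus
$$\partial_iE=E\sum_{r\ge0}\theta_{r,i},\qquad\text{where }\ \theta_{r,i}=\sum_{j=1}^mu_{ji}\,u_j^{2^r-1}.$$
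Taking components of degree $e-1$ gives
$$0=\partial_iE_e=\sum_{r=0}^\rho E_{e-2^r}\,\theta_{r,i}.$$
Apply $\partial_h$ to this identity. For all $i$ and $h$ we obtain
$$\sum_{j=1}^m\gamma_j\,u_{ji}u_{jh}=\sum_{r=0}^\rho\theta_{r,i}\,\partial_hE_{e-2^r},\qquad\text{where }\ \gamma_j=\sum_{r=1}^\rho E_{e-2^r}\,u_j^{2^r-2}. \tag{6}$$
Let $\Phi$ be the $n\times n$ matrix over $\mathbb F_2(y_1,\dots,y_n)$ whose $(i,h)$ entry is (6). The right side shows that
$$\operatorname{rank}\Phi\le\rho+1.$$

For a lower bound on the rank, let $W$ be the set of linear forms $u$ over $\mathbb F_2$ with $\sum_{r=1}^\rho E_{e-2^r}u^{2^r}=0$. This is an $\mathbb F_2$-vector space. The squares of its elements are distinct roots of a polynomial of degree at most $2^{\rho-1}$, which is nonzero because $E_{e-2}\ne0$. Hence $\dim W\le\rho-1$.

The forms $u_j$ with $\gamma_j=0$ lie in $W$, so they span a space of dimension $z\le\rho-1$. Delete them. There remain $m'\le m-z$ forms, and their $m'\times n$ coefficient matrix $A$ has rank at least $n-z$. The left side of (6) says that $\Phi=A^{\mathsf T}\Gamma A$, with $\Gamma$ an invertible diagonal matrix. By Sylvester's rank inequality,
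$$\operatorname{rank}\Phi\ge2(n-z)-m'\ge2n-m-z.$$

The two rank bounds give $2n-m\le2\rho$. Hence $n\le2k-4+2\log_2(k-1)$, a contradiction. ∎

## 5. Constructions

### Proof of Theorem 3

We first take $q=3$. The idea is to build a $1$-cover in which the multiplicity of every point is divisible by $3$.

For $z\in\mathbb F_3$, the quantity $-(z+z^2)$ equals $1$ if $z=1$ and equals $0$ otherwise. So for any $z_1,\dots,z_m\in\mathbb F_3$,
$$\#\{j:z_j=1\}\equiv-\sum_jz_j-\sum_jz_j^2\pmod3. \tag{7}$$
We also use the following identity over $\mathbb F_3$, which expresses the self-duality of the tetracode:
$$(x+x')^2+(x-x')^2=-(x^2+x'^2). \tag{8}$$

Take $n+1$ variables. If $n+1=2T$, call them $x_1,\dots,x_{2T}$ and put $v_1=v_2=0$. If $n+1=2T+1$, call them $x_0,x_1,\dots,x_{2T}$ and put $v_0=0$ and $v_1=v_2=x_0$. In both cases put
$$v_{2i+1}=x_{2i-1}+x_{2i},\qquad v_{2i+2}=x_{2i-1}-x_{2i}\qquad(1\le i<T).$$
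Let $z_1,\dots,z_{2n+4}$ be the following linear forms:

* $v_i+x_i$ and $v_i-x_i$, for each variable $x_i$;
* the two further forms $x_{2T-1}$ and $x_{2T}$.

*Every nonzero $x$ has $z_j(x)=1$ for some $j$.* Let $x_i$ be its first nonzero coordinate. The form $v_i$ involves only earlier variables, so $v_i(x)=0$. Hence one of $v_i\pm x_i$ takes the value $1$.

*The sum $\sum_jz_j^2$ is identically zero.* By (8), the following sum telescopes:
$$\sum_i(x_i^2+v_i^2)=x_{2T-1}^2+x_{2T}^2.$$
The variable $x_0$, when present, contributes $3x_0^2=0$. Therefore
$$\sum_jz_j^2=2\sum_i(x_i^2+v_i^2)+x_{2T-1}^2+x_{2T}^2=0.$$

Now restrict to an $n$-dimensional subspace $V$ on which the linear form $\sum_jz_j$ vanishes. For nonzero $x\in V$, the number of $j$ with $z_j(x)=1$ is positive, and by (7) it is divisible by $3$. So it is at least $3$. After discarding any forms that vanish on $V$, the equations $z_j=1$ give a $3$-cover of $V\cong\mathbb F_3^n$. It misses the origin and has size at most $2n+4$.

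Next let $q=3^h$, and fix a basis $\beta_1,\dots,\beta_h$ of $\mathbb F_q$ over $\mathbb F_3$. Let $\Lambda$ be the set of elements whose first nonzero coordinate in this basis is $1$, so that $|\Lambda|=(q-1)/2$. Extend the forms $z_j$ from $\mathbb F_3^n$ to $\mathbb F_q^n$, and take all hyperplanes
$$z_j(x)=\lambda\qquad(\lambda\in\Lambda).$$
Write a nonzero $x\in\mathbb F_q^n$ as $\sum_i\beta_ix^{(i)}$ with $x^{(i)}\in\mathbb F_3^n$, and let $i$ be least with $x^{(i)}\ne0$. At least three indices $j$ satisfy $z_j(x^{(i)})=1$, and for each of them $z_j(x)\in\Lambda$. We have thus built a $3$-cover of $\mathbb F_q^n$ that misses the origin and has size at most $(q-1)(n+2)$.

The matching lower bound is Theorem 5 with $d=1$ and $k=3$, since $w(2-s)\le2$. By (1), for $k\ge3$,
$$f_q(n,k)\le(q-1)(n+2)+q(k-3)=N+q-2.$$
For $q=3$ this equals $N+1=2n+3k-5$. The prime case of Theorem 1 gives the reverse inequality when $n>5k-14$. ∎

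### Proof of Proposition 4

The construction extends the binary one in [2, Proposition 4.1]. By (1) we may assume that $k=(q-1)n$. Then $k\ge2q$, because $n\ge4$.

Work in the $n$-dimensional space
$$\{(x_1,\dots,x_n,\sigma)\in\mathbb F_q^{n+1}:x_1+\dots+x_n=0\}.$$
Take the hyperplanes $x_i+\alpha\sigma=c$ for all $i\le n$, $\alpha\in\mathbb F_q$ and $c\in\mathbb F_q^*$. Add $k-2q$ copies of the hyperplane $\sigma=0$.

A point with $\sigma\ne0$ is covered $q-1$ times for each $i$, hence $k$ times in all. A nonzero point with $\sigma=0$ has at least two nonzero coordinates $x_i$, so it is covered at least $2q+(k-2q)=k$ times. The origin is covered $k-2q$ times. The number of hyperplanes is $qk+k-2q=N$. ∎

## 6. Proof of Theorem 5

We follow Jamison's idea [7] of identifying $\mathbb F_q^n$ with the field $\mathbb F_Q$, where $Q=q^n$.

If $S$ is an $\mathbb F_q$-linear subspace of dimension $n-d$, then $A_S(X)=\prod_{v\in S}(X-v)$ involves only the exponents $1,q,\dots,q^{n-d}$ [8, Section 3.4]. This polynomial is additive, so translating $S$ only adds a constant term.

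Put $t=k-s$ and
$$\Pi(X)=X^{t-1}\prod_SA_S(X),$$
where the product runs over the $m$ subspaces of the cover. Since $w$ is subadditive, every exponent $e$ occurring in $\Pi$ satisfies
$$w(e)\le m+w(t-1). \tag{9}$$

The polynomial $\Pi$ vanishes to order exactly $k-1$ at $0$, and to order at least $k$ at every other element of $\mathbb F_Q$. Hence $\Pi/(X^Q-X)^k$ is a polynomial plus a nonzero multiple of $X^{-1}$. Expand
$$(X^Q-X)^{-k}=X^{-kQ}(1-X^{1-Q})^{-k}$$
in powers of $X^{-1}$. For the coefficient of $X^{-1}$ in the quotient to be nonzero, $\Pi$ must have an exponent of the form $e=kQ-1+i(Q-1)$ with $i\ge0$.

A shortest representation in the definition of $w$ uses each power below $q^{n-d}$ at most $q-1$ times. So $w(r)$ equals $\lfloor r/q^{n-d}\rfloor$ plus the base-$q$ digit sum of the remainder. Therefore
$$w(e)+i\ge w(e+i)=w\bigl((k+i)Q-1\bigr)=(k+i)q^d-1+(q-1)(n-d).$$
This gives $w(e)\ge q^dk-1+(q-1)(n-d)$. Together with (9), it proves the first assertion.

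If $k\le q^{n-d+1}$, then $w(t-1)$ is the base-$q$ digit sum of $t-1$, which is at most $(q-1)\lceil\log_qk\rceil$. This proves the right-hand inequality of the second assertion.

For the left-hand inequality we use the reduction from [2]. Take an optimal $k$-cover of a linear subspace of dimension $n-d+1$. Cover each of its other $q^{d-1}-1$ cosets exactly $k$ times, using $qk$ affine subspaces of dimension $n-d$. This gives
$$f_q(n,k,d)\le f_q(n-d+1,k)+(q^d-q)k\le(q-1)(n-d)+q^dk-2.\qquad∎$$

## 7. What remains open

For $q\ge4$, Theorem 1 leaves $q-1$ possible values of $f_q(n,k)$, and Theorem 3 excludes the largest of them in characteristic three when $k\ge3$. We do not determine the exact value in general. In particular, we do not know whether the formula proposed in [2] holds when $q\ge4$ is not a power of $3$.

For $q=2$ and $k\ge4$, the least dimension from which $f_2(n,k)=n+2k-3$ holds now lies between $k+1$ and $2k+O(\log k)$. Whether it equals $k+1$ for all $k\ge12$ [2, Question 4.3] remains open.
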